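\documentclass[a4paper]{amsart}

\usepackage{hyperref,geometry,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ZZ{\mathbb{Z}}
\def\Res{\mathrm{Res}}
\def\Disc{\mathrm{Disc}}
\def\sgn{\mathrm{sgn}}
\def\Sg{\mathfrak{S}}
\def\Rc{\mathcal{R}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title[Equivariant resultants and Newton interpolation]{Resultant of an $\mathfrak{S}_{n}$-equivariant polynomial system by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bus\'e and Karasoulou decomposed the resultant of an $\Sg_n$-equivariant system of $n$ homogeneous polynomials in $n$ variables into smaller resultants of divided differences. We give a short proof of their formula, with its multiplicities and its sign, over any commutative ring. The system consists of the values of one univariate polynomial, and Newton's interpolation formula shows that its resultant obeys the recursion that generates set partitions. The same recursion determines the sign in the analogous formula for products of symmetric groups, and gives the decomposition of the discriminant of a symmetric polynomial.
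\end{abstract}

\maketitle

\section{Introduction}

Let $F^{\{1\}},\ldots,F^{\{n\}}$ be homogeneous polynomials of degree $d$ in $x_1,\ldots,x_n$. They form an \emph{$\Sg_n$-equivariant system} if every permutation of the variables permutes the polynomials in the same way. The gradient of a symmetric polynomial is the basic example. Divided differences were used by Faug\`ere and Svartz \cite{FS12} to solve such systems, and by Perminov and Shakirov \cite{PS09} to propose a factorization of the discriminant of a symmetric polynomial. Bus\'e and Karasoulou \cite[Theorem 3.3]{BK16} then proved an exact decomposition of the resultant of every equivariant system, with one factor for each partition of $n$ into at most $d$ parts. It is restated below as Theorem \ref{thm:main}.

\medskip

The purpose of this paper is to give a simpler proof of that theorem. The proof in \cite{BK16} first establishes divisibility and recurrence properties of the divided differences of a family of multivariate polynomials. It then splits the resultant, up to sign, in successive rounds, each of which acts on all the remaining equations and branches over the subsets of the remaining variables. The factors are compared through adjacent transpositions, and the sign is recovered at the end by a computation in the universal setting. The extensions to products of symmetric groups in \cite{ONT25,OKNT26} use the same process, and the hyperoctahedral formula of \cite{DR26} takes the theorem as an input.

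We write instead $F^{\{i\}}=P(x_i)$ for a single polynomial $P(T)$ with symmetric coefficients, so that only Euclidean division in one variable is needed, and we treat the equations one at a time. Modulo the divided differences $P[y_1],\ldots,P[y_1,\ldots,y_k]$, Newton's formula reads
\[
P(x)\equiv (x-y_1)\cdots(x-y_k)\,P[y_1,\ldots,y_k,x].
\]
Thus the next variable $x$ either joins one of the $k$ blocks of equal variables already formed, or opens a new block. This is how set partitions are generated, and the theorem follows by iterating this one identity (Lemma \ref{lem:rec}). No sign ever appears and no universal coefficient ring is needed.

The ingredients are classical. Splitting the resultant by elementary transformations and multiplicativity is the idea of \cite{BK16}, and so is the degree count that identifies the exponent $m_0$. The expression $F^{\{i\}}=P(x_i)$ is well known; for gradients it appears in \cite[\S 2.2]{PS09} and \cite[\S 4]{BK16}. Our contribution is the recursion, which replaces the splitting process. No result of these papers is used in the proofs.

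\medskip

The recursion also gives a subtraction-free expression for $m_0$. Moreover, it applies to products of symmetric groups, for which the decomposition was obtained in \cite{OKNT26} up to a sign conjectured to be $+1$. Proposition \ref{prop:young} gives that decomposition with the sign $+1$.

\medskip

Section \ref{sec:prem} recalls Newton's formula and the standard rules for resultants. Section \ref{sec:res} contains the theorem and its proof, followed by the extension to products of symmetric groups. In Section \ref{sec:disc} we deduce the formula of \cite{BK16} for discriminants.

\section{Preliminaries}\label{sec:prem}

All rings are commutative with unit. We write $[n]=\{1,\ldots,n\}$ and $(d)_k=d(d-1)\cdots(d-k+1)$. The Stirling number $\stir{n}{k}$ counts the set partitions of $[n]$ into $k$ blocks.

\subsection{Divided differences}

Let $A$ be a ring, $P\in A[T]$ and $z_1,\ldots,z_k\in A$. For $0\leq j\leq k$, let $r_j$ be the remainder of $P$ on division by the monic polynomial $\omega_j=(T-z_1)\cdots(T-z_j)$. In particular $\omega_0=1$ and $r_0=0$.

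\begin{defn}
The \emph{divided difference} $P[z_1,\ldots,z_k]$ is the coefficient of $T^{k-1}$ in $r_k$.
\end{defn}

This classical definition (see \cite{dB05}) commutes with ring morphisms. If $A$ is graded, $T$ and the $z_i$ have degree $1$, and $P$ is homogeneous of degree $d$, then $P[z_1,\ldots,z_k]$ is homogeneous of degree $d-k+1$. For $k=d+1$ it is the coefficient of $T^d$ in $P$.

\begin{lem}[Newton]\label{lem:newton}
We have $r_k=\sum_{j=1}^{k}P[z_1,\ldots,z_j]\,\omega_{j-1}$. Moreover,
\begin{gather}
P(z_k)=\sum_{j=1}^{k}P[z_1,\ldots,z_j]\,(z_k-z_1)\cdots(z_k-z_{j-1}),\label{eq:newton}\\
\det\bigl(1,z_i,\ldots,z_i^{k-2},P(z_i)\bigr)_{1\leq i\leq k}=P[z_1,\ldots,z_k]\prod_{i<j}(z_j-z_i).\label{eq:det}
\end{gather}
\end{lem}

\begin{proof}
The difference $r_j-r_{j-1}$ is a multiple of $\omega_{j-1}$ of degree at most $j-1$, so it equals $P[z_1,\ldots,z_j]\,\omega_{j-1}$. Summing over $j$ gives the first formula. Since $P(z_i)=r_k(z_i)$ for all $i\in[k]$, we get \eqref{eq:newton} by evaluation at $z_k$, and \eqref{eq:det} by column operations.
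\end{proof}

\subsection{Resultant of homogeneous polynomials}

Let $g_1,\ldots,g_n\in R[x_1,\ldots,x_n]$ be homogeneous of prescribed positive degrees $d_1,\ldots,d_n$, and put $D=d_1\cdots d_n$. Their resultant $\Res(g_1,\ldots,g_n)\in R$ is normalized by $\Res(x_1^{d_1},\ldots,x_n^{d_n})=1$. We use the following rules, which hold over any ring $R$ (see \cite[\S 5]{Jou91}, and also \cite[Chapter 3]{CLO05}).

\begin{itemize}
\item \emph{Homogeneity.} Multiplying $g_i$ by $a\in R$ multiplies the resultant by $a^{D/d_i}$.
\item \emph{Elementary transformations.} Adding $hg_j$ to $g_i$, where $j\neq i$ and $h$ is homogeneous of degree $d_i-d_j$, leaves the resultant unchanged.
\item \emph{Multiplicativity.} If $g_i=g'g''$ with $g',g''$ homogeneous of positive degrees, the resultant is the product of those obtained by replacing $g_i$ with $g'$ and with $g''$.
\item \emph{Permutations and linear changes.} A permutation $\sigma$ of the polynomials multiplies the resultant by $\sgn(\sigma)^D$. A linear substitution $\phi$ of the variables multiplies it by $\det(\phi)^D$.
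\item \emph{Restriction.} For $n\geq2$, $\Res(g_1,\ldots,g_{n-1},x_n)=\Res(g_1|_{x_n=0},\ldots,g_{n-1}|_{x_n=0})$.
\end{itemize}

We need restriction in the following form. If the $i^{\mathrm{th}}$ polynomial is $x_i-x_j$ with $j\neq i$, and a bar denotes the substitution of $x_j$ for $x_i$, then
\begin{equation}\label{eq:restrict}
\Res(g_1,\ldots,g_{i-1},x_i-x_j,g_{i+1},\ldots,g_n)=\Res(\bar g_1,\ldots,\bar g_{i-1},\bar g_{i+1},\ldots,\bar g_n),
\end{equation}
the remaining variables being kept in their order. Indeed, the substitution $x_i\mapsto x_i+x_j$ has determinant $1$, and moving both the $i^{\mathrm{th}}$ polynomial and the $i^{\mathrm{th}}$ variable to the last position produces the same sign twice.

\section{Resultant of an $\Sg_n$-equivariant polynomial system}\label{sec:res}

Let $R$ be a ring, let $n,d\geq1$, and let $F^{\{1\}},\ldots,F^{\{n\}}\in R[x_1,\ldots,x_n]$ be homogeneous of degree $d$ and such that
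\begin{equation}\label{eq:equiv}
F^{\{i\}}(x_{\sigma(1)},\ldots,x_{\sigma(n)})=F^{\{\sigma(i)\}}(x_1,\ldots,x_n)\qquad(i\in[n],\ \sigma\in\Sg_n).
\end{equation}

\subsection{Divided differences and partitions}

We denote by $e_j$ the $j^{\mathrm{th}}$ elementary symmetric polynomial.

\begin{lem}\label{lem:P}
There is a polynomial $P(T)=cT^d+S_1T^{d-1}+\cdots+S_d$, with $c\in R$ and $S_j\in R[x_1,\ldots,x_n]$ symmetric and homogeneous of degree $j$, such that $F^{\{i\}}=P(x_i)$ for all $i$.
\end{lem}

\begin{proof}
By \eqref{eq:equiv}, $F^{\{1\}}$ is symmetric in $x_2,\ldots,x_n$. It is therefore a polynomial in $x_1$ and the
\begin{equation}\label{eq:ej}
e_j(x_2,\ldots,x_n)=\sum_{s=0}^{j}(-x_1)^s e_{j-s}(x_1,\ldots,x_n).
\end{equation}
Hence $F^{\{1\}}=P(x_1)$ for some $P$ with symmetric coefficients, of which we keep only the part of total degree $d$. Exchanging $x_1$ and $x_i$ gives $F^{\{i\}}=P(x_i)$.
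\end{proof}

We fix such a $P$. Given a sequence $\alpha=(\alpha_1,\ldots,\alpha_k)$ of positive integers with sum $p\leq n$, let $\rho_\alpha$ be the substitution
\[
(x_1,\ldots,x_n)\longmapsto(\underbrace{y_1,\ldots,y_1}_{\alpha_1},\ldots,\underbrace{y_k,\ldots,y_k}_{\alpha_k},x_{p+1},\ldots,x_n),
\]
and let $P_\alpha(T)$ be obtained by applying $\rho_\alpha$ to the coefficients of $P$.

Let $\lambda\vdash n$ be a partition, with $l(\lambda)$ parts. As in \cite{BK16}, put $F_\lambda^{\{i\}}=\rho_\lambda(F^{\{j\}})$ for any $j$ with $\rho_\lambda(x_j)=y_i$. Thus $F_\lambda^{\{i\}}=P_\lambda(y_i)$. The divided differences $F_\lambda^{\{1,\ldots,k\}}$ are defined there by
\[
\det\bigl(1,y_i,\ldots,y_i^{k-2},F_\lambda^{\{i\}}\bigr)_{1\leq i\leq k}=F_\lambda^{\{1,\ldots,k\}}\prod_{1\leq i<j\leq k}(y_j-y_i),
\]
and $F^{\{1,\ldots,k\}}$ is defined likewise from the $x_i$ and the $F^{\{i\}}$. A difference of two variables is not a zero divisor, so \eqref{eq:det} shows that these polynomials exist, are unique, and satisfy
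\begin{equation}\label{eq:dict}
F_\lambda^{\{1,\ldots,k\}}=P_\lambda[y_1,\ldots,y_k],\qquad\qquad F^{\{1,\ldots,d+1\}}=c\quad\text{if }d<n.
\end{equation}

\subsection{The decomposition formula}

If $\lambda\vdash n$ has $s_j$ parts equal to $j$, set
\[
m_\lambda=\frac{n!}{\prod_i\lambda_i!\,\prod_j s_j!}.
\]
This is the number of set partitions of $[n]$ whose block sizes are the parts of $\lambda$: fill numbered boxes of sizes $\lambda_1,\lambda_2,\ldots$, then forget the order among boxes of equal size. Set also
\[
\delta_\lambda=\sum_{j=1}^{l(\lambda)}\frac{(d)_{l(\lambda)}}{d-j+1}\quad\text{for } l(\lambda)\leq d,\qquad
m_0=m_0(n,d)=nd^{n-1}-\sum_{\substack{\lambda\vdash n\\ l(\lambda)\leq d}}m_\lambda\delta_\lambda .
\]

\begin{thm}[Bus\'e--Karasoulou]\label{thm:main}
The following identities hold in $R$.

\noindent$\bullet$ For $d\geq n$,
\[
\Res\bigl(F^{\{1\}},\ldots,F^{\{n\}}\bigr)=\prod_{\lambda\vdash n}\Res\bigl(F_\lambda^{\{1\}},F_\lambda^{\{1,2\}},\ldots,F_\lambda^{\{1,\ldots,l(\lambda)\}}\bigr)^{m_\lambda}.
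\]

\noindent$\bullet$ For $d<n$,
\[
\Res\bigl(F^{\{1\}},\ldots,F^{\{n\}}\bigr)=\bigl(F^{\{1,\ldots,d+1\}}\bigr)^{m_0}\prod_{\substack{\lambda\vdash n\\ l(\lambda)\leq d}}\Res\bigl(F_\lambda^{\{1\}},F_\lambda^{\{1,2\}},\ldots,F_\lambda^{\{1,\ldots,l(\lambda)\}}\bigr)^{m_\lambda}.
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

For a sequence $\alpha=(\alpha_1,\ldots,\alpha_k)$ of positive integers with $1\leq k\leq d$ and sum $p\leq n$, define
\[
\Rc_\alpha=\Res\bigl(P_\alpha[y_1],\,P_\alpha[y_1,y_2],\ldots,P_\alpha[y_1,\ldots,y_k],\ P_\alpha(x_{p+1}),\ldots,P_\alpha(x_n)\bigr),
\]
the variables being $y_1,\ldots,y_k,x_{p+1},\ldots,x_n$ in this order. Then $\Rc_{(1)}$ is the left-hand side of the theorem. By \eqref{eq:dict}, the $\Rc_\lambda$ with $\lambda\vdash n$ are the resultants on the right-hand side. We write $\alpha+\epsilon_j$ for the sequence obtained by adding $1$ to $\alpha_j$, and $(\alpha,1)$ for the one obtained by appending a $1$.

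\begin{lem}\label{lem:rec}
If $p<n$, then
\[
\Rc_\alpha=\Rc_{\alpha+\epsilon_1}\cdots\Rc_{\alpha+\epsilon_k}\cdot
\begin{cases}
\Rc_{(\alpha,1)}&\text{if }k<d,\\
c^{\,d!\,d^{n-p-1}}&\text{if }k=d.
\end{cases}
\]
\end{lem}

\begin{proof}
Rename $x_{p+1}$ as $y_{k+1}$, so that $P_\alpha$ becomes $P_{(\alpha,1)}$. By \eqref{eq:newton}, elementary transformations using the first $k$ entries replace the entry $P_\alpha(y_{k+1})$ with
\[
(y_{k+1}-y_1)\cdots(y_{k+1}-y_k)\,P_\alpha[y_1,\ldots,y_{k+1}].
\]
Now apply multiplicativity. Setting $y_{k+1}=y_j$ turns $P_\alpha$ into $P_{\alpha+\epsilon_j}$, because the coefficients of $P$ are symmetric. So, by \eqref{eq:restrict}, the factor $y_{k+1}-y_j$ contributes $\Rc_{\alpha+\epsilon_j}$. If $k<d$, the last factor contributes $\Rc_{(\alpha,1)}$ by definition. If $k=d$, it is the scalar $c$. By homogeneity, its exponent is the product of the degrees of the other entries, which is $d!\,d^{n-p-1}$.
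\end{proof}

\begin{lem}\label{lem:order}
If $p=n$ and $\lambda$ is the decreasing rearrangement of $\alpha$, then $\Rc_\alpha=\Rc_\lambda$.
\end{lem}

\begin{proof}
Choose $\sigma\in\Sg_k$ with $\lambda_i=\alpha_{\sigma(i)}$, and put $z_i=y_{\sigma(i)}$. By Lemma \ref{lem:newton}, the lists $(P_\alpha[y_1,\ldots,y_j])_{j\in[k]}$ and $(P_\alpha[z_1,\ldots,z_j])_{j\in[k]}$ are the coordinates, in two bases, of the remainder of $P_\alpha$ modulo $\prod_i(T-y_i)=\prod_i(T-z_i)$. Each basis consists of homogeneous polynomials, monic in $T$, of degrees $0,\ldots,k-1$. The change of basis is thus unitriangular with homogeneous entries, so the two lists differ by elementary transformations and have the same resultant. Renaming each $z_i$ as $y_i$ turns the second list into the one defining $\Rc_\lambda$, and multiplies the resultant by $\sgn(\sigma)^{(d)_k}$. This equals $1$, because $(d)_k$ is even when $k\geq2$.
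\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a set partition $\pi$ of $[p]$, let $\alpha(\pi)$ be the sequence of its block sizes, the blocks being ordered by their least elements. Let $\Pi_p$ be the product of the $\Rc_{\alpha(\pi)}$ over all set partitions $\pi$ of $[p]$ with at most $d$ blocks. Each set partition of $[p+1]$ arises exactly once from one of $[p]$, either by adding $p+1$ to a block or by making it a new block. Hence Lemma \ref{lem:rec} gives
\[
\Pi_p=c^{\,d!\,d^{n-p-1}\stir{p}{d}}\ \Pi_{p+1}\qquad(1\leq p<n).
\]
We have $\Pi_1=\Rc_{(1)}$, and Lemma \ref{lem:order} groups the factors of $\Pi_n$ by their block sizes. Therefore
\begin{equation}\label{eq:final}
\Res\bigl(F^{\{1\}},\ldots,F^{\{n\}}\bigr)=c^{\mu}\prod_{\substack{\lambda\vdash n\\ l(\lambda)\leq d}}\Rc_\lambda^{m_\lambda},
\qquad\text{where}\quad
\mu=d!\sum_{p=d}^{n-1}\stir{p}{d}d^{n-p-1}.
\end{equation}
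If $d\geq n$ then $\mu=0$, which is the first formula. By \eqref{eq:dict}, the second one follows once we know that $\mu=m_0$. To see this, apply \eqref{eq:final} to $F^{\{i\}}=tx_i^d$ over $\ZZ[t]$, with $P=tT^d$ and $c=t$. By homogeneity, the left-hand side is $t^{nd^{n-1}}$ and each $\Rc_\lambda$ is an integer times $t^{\delta_\lambda}$. Comparing the exponents of $t$ gives $\mu=m_0$.
\end{proof}

\begin{exmp}
For $n=3$ and $d\geq3$ the whole computation is
\[
\Rc_{(1)}=\Rc_{(2)}\Rc_{(1,1)}=\bigl(\Rc_{(3)}\Rc_{(2,1)}\bigr)\bigl(\Rc_{(2,1)}\Rc_{(1,2)}\Rc_{(1,1,1)}\bigr)=\Rc_{(3)}\Rc_{(2,1)}^3\Rc_{(1,1,1)}.
\]
For $d=2$ the factor $\Rc_{(1,1,1)}$ is replaced by $c^2$.
\end{exmp}

\begin{rem}\label{rem:m0}
The equality $m_0=\mu$ holds for all $n,d\geq 1$. It shows that $m_0(n,d)$ is a nonnegative multiple of $d!$, that $m_0(n,1)=n-1$, and that $m_0(n,d)=0$ for $d\geq n$. The last identity is the one noticed in \cite[Remark 3.8]{BK16}. It is also the derivative at $t=d$ of the classical expansion $t^n=\sum_k\stir{n}{k}(t)_k$.
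\end{rem}

\subsection{Products of symmetric groups}

This subsection is not needed for Theorem \ref{thm:main}. Cut $[n]$ into consecutive intervals $B_1,\ldots,B_r$ of sizes $n_1,\ldots,n_r$, and assume \eqref{eq:equiv} only for $\sigma\in\Sg_{B_1}\times\cdots\times\Sg_{B_r}$. Given $\Lambda=(\lambda^1,\ldots,\lambda^r)$ with $\lambda^s\vdash n_s$, specialize the variables of each $B_s$ according to $\lambda^s$, using a separate set of new variables for each $s$. Let $\mathcal F_\Lambda^s$ be the list of the $l(\lambda^s)$ successive divided differences formed, as in Theorem \ref{thm:main}, from the specialized polynomials indexed by $B_s$. If $n_s>d$, let $c_s\in R$ be the divided difference of the original system on the first $d+1$ indices of $B_s$. Otherwise put $c_s=1$.

\begin{prop}\label{prop:young}
With $\Lambda$ ranging over the tuples such that $l(\lambda^s)\leq d$ for all $s$,
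\[
\Res\bigl(F^{\{1\}},\ldots,F^{\{n\}}\bigr)=\prod_{s=1}^r c_s^{\,d^{n-n_s}m_0(n_s,d)}\ \prod_\Lambda\Res\bigl(\mathcal F_\Lambda^1,\ldots,\mathcal F_\Lambda^r\bigr)^{m_{\lambda^1}\cdots m_{\lambda^r}}.
\]
\end{prop}

\begin{proof}
In \S\ref{subsec:proof}, we may add extra variables on either side of the $x_i$, together with extra homogeneous polynomials of positive degrees in the matching positions, provided that these polynomials are symmetric in the $x_i$. The $F^{\{i\}}$ may involve the extra variables. Indeed, the proof of Lemma \ref{lem:P} is unchanged, and the extra polynomials undergo $\rho_\alpha$ just as the coefficients of $P$ do. The form $y_{k+1}-y_j$ still occupies the position of the variable $y_{k+1}$, and the exponent of $\sgn(\sigma)$ in Lemma \ref{lem:order} is still a multiple of $(d)_k$. So \eqref{eq:final} holds, with $\mu$ multiplied by the product of the degrees of the extra polynomials.

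Apply this to $B_1,\ldots,B_r$ in turn. The symmetry hypotheses persist, since specializations and divided differences in one interval commute with the permutations of the others. When $B_s$ is reached, the product of the degrees of the extra polynomials, summed with multiplicities over the resultants obtained so far, is
\[
\prod_{i<s}\Bigl(\sum_{k\leq d}\stir{n_i}{k}(d)_k\Bigr)\prod_{i>s}d^{n_i}=d^{n-n_s}.
\]
This gives the exponent of $c_s$.
\end{proof}

For $r=2$ this is the formula of \cite[Theorem 3.1]{OKNT26}, with the sign conjectured there.

\section{Discriminant of a homogeneous symmetric polynomial}\label{sec:disc}

Let $F\in R[x_1,\ldots,x_n]$ be homogeneous of degree $d\geq2$, with $n\geq 2$, and put $F^{\{i\}}=\partial F/\partial x_i$. The discriminant of $F$ satisfies
\[
d^{a(n,d)}\Disc(F)=\Res\bigl(F^{\{1\}},\ldots,F^{\{n\}}\bigr),\qquad a(n,d)=\frac{(d-1)^n-(-1)^n}{d}.
\]
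This identity defines it for the generic polynomial over $\ZZ$, and the general case is obtained by specialization \cite{Dem12}. Suppose that $F$ is symmetric, and write $F=\Phi(e_1,\ldots,e_n)$. If $d\leq n$, let $c_{(d)}$ be the coefficient of $e_d$ in $\Phi$. We recover \cite[Theorem 4.2]{BK16}.

\begin{thm}[Bus\'e--Karasoulou]
We have
\[
d^{a(n,d)}\Disc(F)=C\prod_{\substack{\lambda\vdash n\\ l(\lambda)<d}}\Res\bigl(F_\lambda^{\{1\}},F_\lambda^{\{1,2\}},\ldots,F_\lambda^{\{1,\ldots,l(\lambda)\}}\bigr)^{m_\lambda},
\]
where $C=1$ if $d>n$, and $C=\bigl(F^{\{1,\ldots,d\}}\bigr)^{m_0(n,d-1)}$ if $d\leq n$. In the latter case $F^{\{1,\ldots,d\}}=(-1)^{d-1}c_{(d)}$, so that $C=(-c_{(2)})^{n-1}$ for $d=2$ and $C=c_{(d)}^{m_0(n,d-1)}$ for $d\geq3$.
\end{thm}

\begin{proof}
The derivative $\partial e_j/\partial x_i$ is $e_{j-1}$ of the variables other than $x_i$. By the chain rule and \eqref{eq:ej}, we have $F^{\{i\}}=P(x_i)$ with
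\[
P(T)=\sum_{j=1}^{\min(d,n)}\frac{\partial\Phi}{\partial e_j}\ \sum_{s=0}^{j-1}(-T)^se_{j-1-s}.
\]
So the $F^{\{i\}}$ form an equivariant system of degree $d-1$, and Theorem \ref{thm:main} applies. If $d\leq n$, the coefficient of $T^{d-1}$ in $P$ is $(-1)^{d-1}c_{(d)}$, and it equals $F^{\{1,\ldots,d\}}$ by \eqref{eq:dict}. Finally, by Remark \ref{rem:m0}, the exponent $m_0(n,d-1)$ is $n-1$ for $d=2$ and is even for $d\geq3$.
\end{proof}

\end{document}
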